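\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\bL{\mathbb{L}}
\def\tH{\widetilde{\mathfrak{H}}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\s{\mathsf{s}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of a parabolic trace theorem]{A short proof of the lateral trace theorem for weighted parabolic Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D.~Kim, K.-H.~Kim, and K.~Woo on the lateral traces of the spaces $\tH^\gamma_{p,\theta}$, $\gamma\ge1$, over a half space or a bounded Lipschitz domain. The trace estimate follows from one spatial average and Hardy's inequality. The extension is glued together from mollifications of the boundary data, using the partition of unity that defines the weighted norms.
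\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the trace and extension theorem of \cite{KKW}. Its setting is the scale $H^\gamma_{p,\theta}(\Omega)$, which Krylov \cite{Kr} introduced on the half space for the study of stochastic PDEs and Lototsky \cite{Lo} developed on general domains. To accommodate non-zero lateral data, the authors of \cite{KKW} defined parabolic spaces $\tH^\gamma_{p,\theta}$. For $\gamma\ge1$ and $n-1<\theta<n-1+p$, they showed that the lateral traces of these spaces are exactly the functions in $W_p^{\s/2,\s}$, where $\s=(n-1+p-\theta)/p$. The elliptic counterpart is in \cite{K08}.

There are two difficulties. When $\gamma=1$, the derivative $u_t$ is only a distribution. When $\gamma$ is large, the extension must have many derivatives although $\partial\Omega$ is only Lipschitz. In \cite{KKW} the first is handled by an integral representation of $u$ over a continuum of scales, whose terms are estimated separately on small and large scales. The second is handled by weighted estimates for all derivatives of the Poisson kernel of the heat equation, followed by a special flattening of the boundary from \cite{K07}. A denseness theorem is needed to define the trace.

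In this paper each half of the theorem is reduced to one elementary inequality.

For the trace $g$ of $u$, we average $u$ in the space variables only, at the single scale $r$ of the increment to be estimated. The average has an $L_p$ time derivative, because the spatial derivatives in $u_t$ fall on the kernel. This bounds the space and time increments of $g$ at once (Lemma \ref{lem_incr}), and Hardy's inequality finishes the proof.

For the extension, we mollify $g$ at scale $e^{-k}$ and use the result on the layer where the distance to $\partial\Omega$ is about $e^{-k}$. All derivatives are then bounded pointwise by a mean oscillation of $g$ (Lemma \ref{lem_osc}), and Fubini's theorem finishes the proof. The function describing $\partial\Omega$ is never differentiated here, so Lipschitz domains require no extra work. Both constructions look only backward in time, so no reflection in $t$ is needed either.

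The tools are classical, and what we contribute is their arrangement. Hardy's inequality for traces and convolution for extensions go back to Gagliardo \cite{Ga}; see \cite{MR} for the weighted case. Gluing local averages by a partition of unity is Whitney's method, which is applied to weighted elliptic trace theorems in \cite{KSW}. Controlling a spatial mean in time by testing the equation is the usual device behind parabolic Poincar\'e inequalities; see, for instance, \cite{GS}. A related argument for traces of solutions appears in \cite[Lemma A.76]{DLP}. One-sided mollification, in space and time, is also the starting point of the representation in \cite{KKW}. Other weighted parabolic trace theorems, with mixed norms, are obtained in \cite{Li, LV, DR} through anisotropic Triebel--Lizorkin spaces. In the Sobolev spaces treated there $u_t$ is a function, and the domains are at least $C^1$.

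Section \ref{setting} contains the definitions and the theorem, and Section \ref{pre} two preliminary lemmas. The trace and extension estimates occupy Sections \ref{trace} and \ref{exten}, and are combined in Section \ref{main}. Section \ref{dense} is a supplement on approximation by smooth functions, which the proof of the theorem does not use.

We write $x=(x_1,x')\in\bR\times\bR^{n-1}$ and $\bR^n_+=\{x_1>0\}$. The symbols $D$, $D_i$, $D^\alpha$ denote spatial derivatives, and a repeated index $i$ is summed over $1,\dots,n$. The letter $N$ stands for constants that may change from line to line, and $a\simeq b$ means $N^{-1}a\le b\le Na$. If $n=1$, then $\bR^{n-1}$ is a point of unit mass, and derivatives and seminorms in $x'$ are omitted.

\section{Function spaces and main result}\label{setting}

Throughout, $\Omega$ is $\bR^n_+$ or a bounded Lipschitz domain, $\rho(x)=\operatorname{dist}(x,\partial\Omega)$, and $I=(-\infty,T)$ with $T\in(-\infty,\infty]$. We fix $1<p<\infty$ and $n-1<\theta<n-1+p$, and define $\s\in(0,1)$ by
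\[
\theta-n=p-1-\s p .
\]

Fix an integer $k_0>0$ and smooth functions $\zeta_k\ge0$, $k\in\bZ$, on $\Omega$ with
\begin{equation}\label{zeta}
\begin{gathered}
\supp\zeta_k\subset\Omega_k:=\{x\in\Omega: e^{-k-k_0}<\rho(x)<e^{-k+k_0}\},\\
|D^\alpha\zeta_k|\le N(\alpha)e^{k|\alpha|},\qquad \sum_k\zeta_k=1 .
\end{gathered}
\end{equation}
For $\gamma,\vartheta\in\bR$, the space $H^\gamma_{p,\vartheta}$ consists of the distributions $w$ on $\Omega$ with
\[
\|w\|_{H^\gamma_{p,\vartheta}}^p=\sum_k e^{-k\vartheta}\|(\zeta_kw)(e^{-k}\cdot)\|^p_{H^\gamma_p(\bR^n)}<\infty ,
\]
where $H^\gamma_p$ is the Bessel potential space. This norm is non-decreasing in $\gamma$. For an integer $m\ge0$, the identity $H^m_p=W^m_p$ and scaling give (see \cite{Kr, Lo})
\begin{equation}\label{integer}
\|w\|_{H^m_{p,\vartheta}}\simeq\sum_{|\alpha|\le m}\|\rho^{|\alpha|}D^\alpha w\|_{L_{p,\vartheta}},
\qquad L_{p,\vartheta}:=L_p(\Omega,\rho^{\vartheta-n}dx).
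\end{equation}
Put $\bH^\gamma_{p,\vartheta}=L_p(I,H^\gamma_{p,\vartheta})$ and $\bL_{p,\vartheta}=L_p(I,L_{p,\vartheta})$.

\begin{definition}
The space $\tH^\gamma_{p,\theta}=\tH^\gamma_{p,\theta}(-\infty,T)$ consists of all $u$ with
\[
\|u\|_{\tH^\gamma_{p,\theta}}:=\|u\|_{\bH^{\gamma-1}_{p,\theta}}+\|Du\|_{\bH^{\gamma-1}_{p,\theta}}+\|u_t\|_{\bH^{\gamma-2}_{p,\theta+p}}<\infty ,
\]
the derivatives being taken in the sense of distributions on $I\times\Omega$.
\end{definition}

For $g$ on $I\times\bR^{n-1}$, $\tau\ge0$, and $z\in\bR^{n-1}$, we write
\[
\|g\|_p=\|g\|_{L_p(I\times\bR^{n-1})},\qquad \Delta_{\tau,z}g(t,x')=g(t-\tau,x'-z)-g(t,x').
\]
The norm of $W_p^{\s/2,\s}(I\times\bR^{n-1})$ is $\|g\|_p+[g]_t+[g]_{x'}$, where the Slobodeckij seminorms are
\[
[g]_t^p=2\int_0^\infty\frac{\|\Delta_{\tau,0}g\|_p^p}{\tau^{1+\s p/2}}\,d\tau,\qquad
[g]_{x'}^p=\int_{\bR^{n-1}}\frac{\|\Delta_{0,z}g\|_p^p}{|z|^{n-1+\s p}}\,dz .
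\]

If $\Omega$ is bounded, cover $\partial\Omega$ by balls $B_1,\dots,B_M$ of radius $R$, each meeting $\partial\Omega$, such that in suitable orthogonal coordinates
\[
\Omega\cap B_j=U_j\cap B_j,\qquad U_j=\{x_1>h_j(x')\},
\]
where $h_j$ has Lipschitz constant at most $K$ on $\bR^{n-1}$. Take $\varphi_j,\chi_j\in C_0^\infty(B_j)$ with $\sum_j\varphi_j=1$ on $\partial\Omega$ and $\chi_j=1$ on $\supp\varphi_j$. If $\Omega=\bR^n_+$, take $M=1$, $B_1=\bR^n$, $h_1=0$, $\varphi_1=1$, and a smooth $\chi_1=\chi_1(x_1)$ that equals $1$ for $x_1\le 1/2$ and $0$ for $x_1\ge1$.

We say that a function on $I\times\Omega$ or $I\times\partial\Omega$ \emph{lives in the $j$th chart} if it vanishes for $x\notin V_j:=\supp\varphi_j\cup\supp\chi_j$. For such functions $w$ on $I\times\Omega$ and $g$ on $I\times\partial\Omega$, we set, in the $j$th coordinates,
\[
\widehat w(t,r,x')=w(t,h_j(x')+r,x')\quad(r>0),\qquad \widehat g(t,x')=g(t,h_j(x'),x'),
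\]
with the value zero when the spatial point is outside $B_j$. We abbreviate $\widehat w(\cdot,r,\cdot)$ to $\widehat w(r)$.

\begin{definition}
The space $W_p^{\s/2,\s}(I\times\partial\Omega)$ consists of all $g$ with
\[
\|g\|_{W_p^{\s/2,\s}(I\times\partial\Omega)}:=\sum_{j=1}^M\|\widehat{\varphi_jg}\|_{W_p^{\s/2,\s}(I\times\bR^{n-1})}<\infty .
\]
\end{definition}

These are the spaces of \cite{KKW}. As in that paper, the cut-off functions are fixed together with the charts, and dependence on them is included in dependence on $M,K,R$. (If the concentric balls of radius $R/2$ cover $\partial\Omega$, they can be chosen with all bounds determined by $n,M,R$.)

\begin{theorem}[Kim--Kim--Woo \cite{KKW}]\label{thm}
Let $\gamma\ge1$. There is a linear operator $\cT:\tH^\gamma_{p,\theta}\to W_p^{\s/2,\s}(I\times\partial\Omega)$ such that $\cT u=u|_{I\times\partial\Omega}$ whenever $u$ is continuous on $\overline{I\times\Omega}$, and
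\begin{equation}\label{est_T}
\|\cT u\|_{W_p^{\s/2,\s}(I\times\partial\Omega)}\le N\|u\|_{\tH^\gamma_{p,\theta}} .
\end{equation}
It has a linear right inverse $\cS$ satisfying
\begin{equation}\label{est_S}
\|\cS g\|_{\tH^\gamma_{p,\theta}}\le N\|g\|_{W_p^{\s/2,\s}(I\times\partial\Omega)} .
\end{equation}
For $\Omega=\bR^n_+$, we have $N=N(n,p,\theta)$ in \eqref{est_T} and $N=N(n,p,\theta,\gamma)$ in \eqref{est_S}. For bounded $\Omega$, the constants depend also on $M,K,R$.
\end{theorem}

\begin{remark}
We define $\cT$ directly, while \cite{KKW} defines it by continuity from smooth functions. The two operators agree by \eqref{est_T}. For completeness, the denseness underlying the latter definition is proved in Section \ref{dense}.
\end{remark}

\section{Preliminaries}\label{pre}

Whenever we work in one chart, we drop the index $j$ and put $\delta(x)=x_1-h(x')$. We have
\begin{equation}\label{geom}
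\rho\simeq\delta\ \text{ in }\Omega\cap V,\qquad \delta\le N\ \text{ in }\Omega\cap\supp\chi,\qquad \rho|D\varphi|\le N\ \text{ in }\Omega .
\end{equation}
This is clear for $\bR^n_+$. For bounded $\Omega$ and $x\in\Omega\cap V$, both $\rho(x)$ and $\operatorname{dist}(x,\partial U)$ are at most $2R$, and they coincide if either is less than $\operatorname{dist}(V,\partial B)$. The second of them lies between $\delta(x)/(1+K)$ and $\delta(x)$, and \eqref{geom} follows.

The map $x\mapsto(\delta(x),x')$ is bi-Lipschitz and preserves Lebesgue measure. Hence, if $w$ lives in the chart,
\begin{equation}\label{slice}
\|w\|_{\bL_{p,\theta}}^p\simeq\int_0^\infty\|\widehat w(r)\|_p^p\,r^{p-1-\s p}\,dr,\qquad
\int_0^r\|\widehat w(\ell)\|_p\,d\ell\le Nr^{\s}\|w\|_{\bL_{p,\theta}},
\end{equation}
where the second estimate is H\"older's inequality.

To define $\cT$, we use the textbook trace on $W^1_1$ (see \cite[Sections 4.2, 4.3]{EG}): smooth functions on $\overline\Omega$ with bounded support are dense in $W^1_1(\Omega)$, and restriction to $\partial\Omega$ extends to a bounded operator $W^1_1(\Omega)\to L_1(\partial\Omega)$. If $u,Du\in\bL_{p,\theta}$, then by \eqref{slice} the function $u(t,\cdot)$ is of class $W^1_1$ on bounded parts of $\Omega$ for almost every $t$. We let $\cT u(t,\cdot)$ be its trace.

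\begin{lemma}\label{lem_bv}
Let $u,Du\in\bL_{p,\theta}$. Then $\cT(\xi u)=\xi\cT u$ for $\xi\in C_0^\infty(\bR^n)$. If $u$ lives in a chart, then so does $\cT u$, and for almost every $r>0$
\begin{equation}\label{vertical}
\|\widehat u(r)-\widehat{\cT u}\|_p\le\int_0^r\|\widehat{D_1u}(\ell)\|_p\,d\ell .
\end{equation}
If $u$ is continuous on $\overline{I\times\Omega}$, then $\cT u=u|_{I\times\partial\Omega}$.
\end{lemma}

\begin{proof}
The product rule, and for functions supported in $B$ the identity
\[
\widehat u(t,r,x')=\widehat{\cT u}(t,x')+\int_0^r\widehat{D_1u}(t,\ell,x')\,d\ell\quad\text{a.e.},
\]
hold when $u(t,\cdot)$ is smooth and are preserved under $W^1_1$ limits. The product rule gives the claim about supports, and the identity gives \eqref{vertical} by Minkowski's inequality. For the last assertion, apply the identity to each $\varphi_ju$ and let $r\downarrow0$.
\end{proof}

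By \eqref{slice} and \eqref{vertical}, $\widehat{\cT u}$ is the $L_p$ limit of $\widehat u(r)$ as $r\downarrow0$ outside a null set.

The next fact is well known (cf.\ \cite[Remark 5.3]{Kr}). In the form we need, it follows directly from the definition of the norm.

\begin{lemma}\label{lem_rep}
Every $w\in\bH^{-1}_{p,\theta+p}$ can be written as $w=\rho^{-1}f_0+D_if_i$, where $f=(f_0,\dots,f_n)$ satisfies $\|f\|_{\bL_{p,\theta}}\le N\|w\|_{\bH^{-1}_{p,\theta+p}}$.
\end{lemma}

\begin{proof}
For each $t$, let $b_k=(1-\Delta)^{-1}[(\zeta_kw)(e^{-k}\cdot)]$ and $c_k(x)=b_k(e^kx)$, so that $\zeta_kw=c_k-e^{-2k}\Delta c_k$. Multiply this by $\eta_k=\sum_{|l-k|\le2k_0}\zeta_l$, which equals $1$ on $\Omega_k$, and sum over $k$. We obtain the representation with
\[
f_0=\rho\sum_k\big(\eta_kc_k+e^{-2k}D\eta_k\cdot Dc_k\big),\qquad f_i=-\sum_ke^{-2k}\eta_kD_ic_k .
\]
The $k$th terms are supported where $\rho\simeq e^{-k}$ and are bounded by $Ne^{-k}(|b_k|+|Db_k|)(e^kx)$. The supports have bounded overlap, so
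\[
\|f\|^p_{L_{p,\theta}}\le N\sum_ke^{-k(\theta+p)}\|b_k\|_{W^1_p}^p\le N\|w\|^p_{H^{-1}_{p,\theta+p}} .
\]
Now integrate in $t$.
\end{proof}

\section{Trace operator}\label{trace}

We begin with the half space.

\begin{proposition}\label{prop_T}
Let $\Omega=\bR^n_+$. Suppose that $u,Du,f\in\bL_{p,\theta}$ and
\begin{equation}\label{eqn}
u_t=x_1^{-1}f_0+D_if_i\quad\text{in }I\times\bR^n_+ .
\end{equation}
Then $g=\cT u$ satisfies
\[
\|g\|_{W_p^{\s/2,\s}(I\times\bR^{n-1})}\le N(n,p,\theta)\big\||u|+|Du|+|f|\big\|_{\bL_{p,\theta}} .
\]
\end{proposition}

For the proof, set
\[
F(r)=\big\|(|u|+|Du|+|f|)(\cdot,r,\cdot)\big\|_p,\qquad G(r)=\int_0^rF(\ell)\,d\ell .
\]

\begin{lemma}\label{lem_incr}
With $N=N(n)$, we have $\|g\|_p\le NG(1)$ and
\[
\|\Delta_{\tau,z}g\|_p\le NG(r)\qquad\text{for } 0\le\tau\le r^2,\ |z|\le r .
\]
\end{lemma}

\begin{proof}
Fix a non-negative $\phi\in C_0^\infty(\{y\in\bR^n_+:|y|<1\})$ with integral $1$. Put $\phi_r(y)=r^{-n}\phi(y/r)$ and
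\[
u_r(t,x')=\int\phi_r(y)\,u(t,y_1,x'+y')\,dy .
\]
By \eqref{eqn}, the weak time derivative of $u_r$ is
\[
\partial_tu_r(t,x')=\int\Big[\frac{\phi_r(y)}{y_1}f_0(t,y_1,x'+y')-D_i\phi_r(y)f_i(t,y_1,x'+y')\Big]dy .
\]
The kernels are supported in $\{0<y_1<r,\ |y'|<r\}$ and satisfy
\[
\phi_r+r\phi_r/y_1+r|D\phi_r|\le Nr^{-n}.
\]
Therefore Minkowski's inequality gives
\begin{equation}\label{avg1}
\|u_r\|_p+\|D_{x'}u_r\|_p+r\|\partial_tu_r\|_p\le Nr^{-1}G(r).
\end{equation}
Next, moving first parallel to the boundary and then using \eqref{vertical}, we have for almost every $y$
\[
\|u(\cdot,y_1,\cdot+y')-g\|_p\le|y'|F(y_1)+G(y_1).
\]
Integration against $\phi_r$ yields
\begin{equation}\label{avg2}
\|u_r-g\|_p\le NG(r).
\end{equation}
Taking $r=1$ in \eqref{avg1} and \eqref{avg2} proves the bound for $\|g\|_p$. Since $I-\tau\subset I$, we also get
\[
\|\Delta_{\tau,z}g\|_p\le2\|g-u_r\|_p+|z|\,\|D_{x'}u_r\|_p+\tau\|\partial_tu_r\|_p\le NG(r).\qedhere
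\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_T}]
Use Lemma \ref{lem_incr} with $r=\sqrt\tau$ in $[g]_t$ and with $r=|z|$ in $[g]_{x'}$. Since $G$ is non-decreasing, we also have $G(1)^p\le\s p\int_1^\infty G^pr^{-1-\s p}dr$. Thus
\[
\|g\|_p^p+[g]_t^p+[g]_{x'}^p\le N\int_0^\infty G(r)^pr^{-1-\s p}\,dr\le N\s^{-p}\int_0^\infty F(r)^pr^{p-1-\s p}\,dr,
\]
where the last step is Hardy's inequality. As $p-1-\s p=\theta-n$, this is the assertion.
\end{proof}

\begin{corollary}\label{cor_T}
Estimate \eqref{est_T} holds for $\gamma=1$, on $\bR^n_+$ and on bounded Lipschitz domains.
\end{corollary}

\begin{proof}
Write $u_t=\rho^{-1}f_0+D_if_i$ as in Lemma \ref{lem_rep}. Fix a chart and let $v=\varphi u$. Then
\[
v_t=\delta^{-1}a_0+D_ia_i,\qquad a_0=\delta\big(\rho^{-1}\varphi f_0-f_iD_i\varphi\big),\quad a_i=\varphi f_i ,
\]
and $|a|\le N|f|$ by \eqref{geom}. By mollification, this equation can be tested against Lipschitz functions with compact support in $I\times U$. Testing against $\psi(t,\delta(x),x')$ with $\psi\in C_0^\infty(I\times\bR^n_+)$ gives
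\[
\widehat v_t=r^{-1}\widehat a_0+\partial_r\Big(\widehat a_1-\sum_{i=2}^n\widehat a_iD_ih\Big)+\sum_{i=2}^nD_i\widehat a_i .
\]
This has the form \eqref{eqn}. Moreover $|D\widehat v|\le N|\widehat{Dv}|$, and by Lemma \ref{lem_bv} the trace of $\widehat v$ is $\widehat{\varphi\cT u}$. Proposition \ref{prop_T} and \eqref{slice} now give
\[
\|\widehat{\varphi\cT u}\|_{W_p^{\s/2,\s}(I\times\bR^{n-1})}\le N\big\||u|+|Du|+|f|\big\|_{\bL_{p,\theta}}\le N\|u\|_{\tH^1_{p,\theta}} .
\]
Summing over the charts proves the corollary.
\end{proof}

\section{Extension operator}\label{exten}

In this section we fix one chart. Take $\kappa\in C_0^\infty((0,1)\times\{|z|<1\})$ with integral $1$, and let $\kappa_k(\tau,z)=e^{k(n+1)}\kappa(e^{2k}\tau,e^kz)$. For $g\in L_p(I\times\bR^{n-1})$ and $(t,x)\in I\times\Omega$, define
\[
v(t,x)=\sum_k\zeta_k(x)\,(\kappa_k*g)(t,x'),\qquad \cE g=\chi v .
\]
The convolution is in $(t,x')$ and involves only times before $t$. The sum is locally finite, so $v$ is smooth in $I\times\Omega$.

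\begin{proposition}\label{prop_S}
If $g\in W_p^{\s/2,\s}(I\times\bR^{n-1})$, then for every $\gamma\ge1$
\[
\|\cE g\|_{\tH^\gamma_{p,\theta}}\le N\|g\|_{W_p^{\s/2,\s}(I\times\bR^{n-1})},
\]
with $N$ as in \eqref{est_S}. Moreover, $\widehat{\cT\cE g}(t,x')=\chi(h(x'),x')\,g(t,x')$.
\end{proposition}

The proof rests on a pointwise comparison with the mean oscillation
\[
A_r(t,x')=r^{-n-1}\int_0^{r^2}\!\!\int_{|z|<r}|\Delta_{\tau,z}g(t,x')|\,dz\,d\tau .
\]

\begin{lemma}\label{lem_osc}
There is a constant $\Lambda$ such that, for $x\in\Omega\cap\supp\chi$, $r=\delta(x)$, and $|\alpha|+q\ge1$,
\[
|v(t,x)-g(t,x')|+\rho(x)^{|\alpha|+2q}|\partial_t^qD^\alpha v(t,x)|\le NA_{\Lambda r}(t,x'),
\]
where $N$ may depend on $\alpha$ and $q$.
\end{lemma}

\begin{proof}
Since $\sum_k\zeta_k=1$ and $\int\kappa_k=1$, for every constant $c$ we have
\[
v-c=\sum_k\zeta_k\cdot\big(\kappa_k*(g-c)\big).
\]
At the point $x$, only the at most $2k_0$ indices with $x\in\Omega_k$ contribute. For these, $e^{-k}\simeq\rho(x)\simeq r$ by \eqref{geom}; choose $\Lambda$ so that $e^{-k}\le\Lambda r$. Each spatial derivative of $\zeta_k$ or $\kappa_k$ costs a factor $Ne^k$, and each time derivative costs $Ne^{2k}$. Hence, for all $\alpha$ and $q\ge0$,
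\begin{multline*}
\rho(x)^{|\alpha|+2q}|\partial_t^qD^\alpha(v-c)(t,x)|\\
\le Nr^{-n-1}\int_0^{(\Lambda r)^2}\!\!\int_{|z|<\Lambda r}|g(t-\tau,x'-z)-c|\,dz\,d\tau .
\end{multline*}
Now take $c=g(t,x')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_S}]
Let $u=\cE g$, fix an integer $m\ge\max\{\gamma,2\}$, and set
\[
Q=|u|+\sum_{1\le|\alpha|+2q\le m}\rho^{|\alpha|+2q-1}|\partial_t^qD^\alpha u| .
\]
Since $\rho$ is bounded on $\Omega\cap\supp\chi$, \eqref{integer} gives
\[
\|u\|_{\tH^\gamma_{p,\theta}}\le\|u\|_{\tH^m_{p,\theta}}\le N\|Q\|_{\bL_{p,\theta}} .
\]
By Leibniz's rule, Lemma \ref{lem_osc}, and \eqref{geom},
\[
\widehat Q(r)\le N1_{\{r\le N\}}\big(|g|+r^{-1}A_{\Lambda r}\big).
\]
Therefore, by \eqref{slice} and $p-1-\s p>-1$,
\begin{equation}\label{Q}
\|Q\|^p_{\bL_{p,\theta}}\le N\|g\|_p^p+N\int_0^\infty\|A_r\|_p^p\,r^{-1-\s p}\,dr .
\end{equation}
Jensen's inequality and $\|\Delta_{\tau,z}g\|_p\le\|\Delta_{\tau,0}g\|_p+\|\Delta_{0,z}g\|_p$ give
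\[
\|A_r\|_p^p\le Nr^{-2}\int_0^{r^2}\|\Delta_{\tau,0}g\|_p^p\,d\tau+Nr^{1-n}\int_{|z|<r}\|\Delta_{0,z}g\|_p^p\,dz .
\]
Insert this in \eqref{Q} and integrate in $r$ first. Since
\[
\int_{\sqrt\tau}^\infty r^{-3-\s p}\,dr=N\tau^{-1-\s p/2},\qquad \int_{|z|}^\infty r^{-n-\s p}\,dr=N|z|^{1-n-\s p},
\]
the integral in \eqref{Q} is at most $N([g]_t^p+[g]_{x'}^p)$. This proves the estimate.

Finally, Lemma \ref{lem_osc} and the continuity of translations in $L_p$ show that
\[
\|\widehat u(r)-\chi(h(\cdot)+r,\cdot)\,g\|_p\le N\|A_{\Lambda r}\|_p\to0\quad\text{as }r\downarrow0 .
\]
Thus $\widehat u(r)\to\chi(h(\cdot),\cdot)\,g$ in $L_p$, and by Lemma \ref{lem_bv} this limit is $\widehat{\cT u}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{main}

\begin{proof}[Proof of Theorem \ref{thm}]
For $\gamma\ge1$ we have $\|u\|_{\tH^1_{p,\theta}}\le\|u\|_{\tH^\gamma_{p,\theta}}$. So Corollary \ref{cor_T} gives \eqref{est_T} with a constant independent of $\gamma$. By Lemma \ref{lem_bv}, $\cT$ acts on continuous functions by restriction.

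Let $\cE_j$ be the operator of Section \ref{exten} for the $j$th chart, and define
\[
\cS g=\sum_{j=1}^M\cE_j\big(\widehat{\varphi_jg}\big).
\]
Proposition \ref{prop_S} gives \eqref{est_S}, and also
\[
\cT\cS g=\sum_j\chi_j\varphi_jg=\sum_j\varphi_jg=g\quad\text{on }I\times\partial\Omega .\qedhere
\]
\end{proof}

\begin{remark}
The formula for $\cS$ does not involve $p$, $\theta$, or $\gamma$. If $g$ vanishes for $t\le t_0$, then so does $\cS g$. This is the property needed for boundary value problems with zero initial data.
\end{remark}

\section{Denseness of smooth functions}\label{dense}

This supplement shows that $\cT$ is the only bounded operator that acts by restriction on smooth functions. The result is proved in \cite[Section 6]{KKW} by means of the trace and extension operators. We use instead the standard inward mollification, which \cite{KKW} applies when $\gamma=1$.

We need three basic properties of $H^\nu_{p,\vartheta}$, $\nu,\vartheta\in\bR$, from \cite{Kr, Lo}.
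\begin{enumerate}
\item[(a)] $C_0^\infty(\Omega)$ is dense in $H^\nu_{p,\vartheta}$.
\item[(b)] Multiplication by a smooth $\xi$ on $H^\nu_{p,\vartheta}$ has norm at most $N\max_{|\alpha|\le|\nu|+2}\sup_\Omega\rho^{|\alpha|}|D^\alpha\xi|$.
\item[(c)] For $0<\lambda<1$, the complex interpolation space $[H^\nu_{p,\vartheta},H^{\nu+1}_{p,\vartheta}]_\lambda$ is $H^{\nu+\lambda}_{p,\vartheta}$.
\end{enumerate}

\begin{proposition}
For $\gamma\ge1$, smooth functions on $\overline{I\times\Omega}$ with bounded support are dense in $\tH^\gamma_{p,\theta}$.
\end{proposition}

\begin{proof}
If $\Omega=\bR^n_+$ and $\xi\in C_0^\infty(\bR^n)$ equals $1$ near the origin, then $\xi(\cdot/L)u\to u$ in $\tH^\gamma_{p,\theta}$ as $L\to\infty$, by (a) and (b). If $\Omega$ is bounded, split $u$ by a smooth partition of unity on $\overline\Omega$. A piece supported away from $\partial\Omega$ is handled by ordinary mollification. In both cases we may thus assume that $u$ vanishes for $x$ outside a compact subset $E$ of one set $B=B_j$.

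For functions with $x$-support in a fixed bounded set, the definition of the norms gives
\begin{equation}\label{stronger}
\|u\|_{\tH^\gamma_{p,\theta}}\le N\big(\|u\|_{\bH^{\gamma-1}_{p,\theta}}+\|Du\|_{\bH^{\gamma-1}_{p,\theta}}+\|u_t\|_{\bH^{\gamma-1}_{p,\theta}}\big).
\end{equation}
Mollification in $t$ with kernels supported in $(0,\infty)$ converges in $\tH^\gamma_{p,\theta}$ and makes the right-hand side finite. After a further cut-off in $t$, we may therefore assume that $u$ is smooth in $t\in\overline I$ with values in $H^{\gamma-1}_{p,\theta}$, and vanishes for large $|t|$.

Take $\xi\in C_0^\infty(B)$ equal to $1$ near $E$, and a non-negative $\phi\in C_0^\infty(\{y_1>1+K|y'|\})$ with integral $1$, where $K=0$ for the half space. For small $\varepsilon>0$, put
\[
J_\varepsilon w(x)=\int\phi(y)\,(\xi w)(x+\varepsilon y)\,dy .
\]
These functions are supported in a fixed compact subset of $B$, where $\rho\simeq\delta$ as in \eqref{geom}. For $y\in\supp\phi$ we have
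\begin{equation}\label{shift}
\delta(x)+\varepsilon\le\delta(x+\varepsilon y)\le\delta(x)+N_1\varepsilon .
\end{equation}
Hence $J_\varepsilon u$ is smooth on $\overline{I\times\Omega}$, with $DJ_\varepsilon u=J_\varepsilon Du$ and $\partial_tJ_\varepsilon u=J_\varepsilon u_t$.

By \eqref{stronger} and dominated convergence in $t$, it suffices to show that $J_\varepsilon$ is bounded on $H^{\gamma-1}_{p,\theta}$ uniformly in $\varepsilon$, and that $J_\varepsilon w\to\xi w$ in this space. The convergence is clear for $w\in C_0^\infty(\Omega)$. So by (a) and (c) we only need uniform boundedness on $H^m_{p,\theta}$ for integers $m\ge0$.

Let $|\alpha|\le m$ and $b=\theta-n+|\alpha|p>-1$. By Jensen's inequality, Fubini's theorem, and \eqref{shift},
\[
\int_\Omega|D^\alpha J_\varepsilon w|^p\rho^b\,dx\le N\int_\Omega|D^\alpha(\xi w)(x)|^p\Big(\frac1\varepsilon\int_{(\delta(x)-N_1\varepsilon)_+}^{(\delta(x)-\varepsilon)_+}r^b\,dr\Big)dx .
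\]
The bracket is at most $N\delta(x)^b$. Indeed, if $\delta(x)>2N_1\varepsilon$, then $r\simeq\delta(x)$ on the interval of integration. Otherwise the bracket is at most $\varepsilon^{-1}\delta(x)^{b+1}/(b+1)\le N\delta(x)^b$. Now \eqref{integer} and (b) complete the proof.
\end{proof}

\end{document}
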